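\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\title{Unfolded Graphs of Groups and a Sharp Combination Theorem for Semistability at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}

\begin{document}
\maketitle

\begin{abstract}
No finitely presented group is known to fail semistability at $\infty$. There are two general combination theorems for this property, one due to Mihalik and Tschantz and one due to Mihalik. We strengthen both.

\medskip

\noindent{\bf Main Theorem.} Let $G$ be the fundamental group of a finite connected reduced graph of groups with finitely generated vertex and edge groups.
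(1) If every vertex group is finitely presented, and is semistable at $\infty$ or has an edge group of finite index, then $G$ is semistable at $\infty$.
(2) If every edge group is infinite, and every vertex group is 1-ended and semistable at $\infty$, or has an edge group of finite index greater than 1, or is finitely presented and has an edge group of index 1, then $G$ is 1-ended and semistable at $\infty$.

\medskip

The first part rests on a necessary and sufficient condition.

\medskip

\noindent{\bf Theorem.} The fundamental group $G$ of a finite graph of finitely presented groups with finitely generated edge groups is semistable at $\infty$ if and only if each vertex group is weakly semistable in $G$.
\end{abstract}

\section{Introduction}

Call a connected, locally finite CW complex {\it semistable at $\infty$}, or just {\it semistable}, if proper rays that determine the same end are always properly homotopic. A finitely presented group is semistable if it is the fundamental group of a finite complex with semistable universal cover. Mihalik \cite{M86} extended the notion to 1-ended finitely generated groups, by asking that a Cayley graph become semistable once 2-cells are attached along the translates of finitely many loops. The lamplighter group is not semistable \cite{Lamp}, but no finitely presented example is known. If $G$ is finitely presented and semistable, then $H^2(G,\mathbb ZG)$ is free abelian (\S 16.5, \cite{G}). Semistability has been established for hyperbolic groups \cite{BM, Bow, Lev, Swa}, for cubulated groups \cite{She}, and for groups with an infinite, finitely generated, commensurated subgroup of infinite index \cite{CM}. The survey \cite{Man} lists many more classes. For graphs of groups, which we always take to be finite and connected, there are two general results.

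\begin{theorem}[Mihalik and Tschantz \cite{MT}]\label{MT}
A graph of groups with finitely presented semistable vertex groups and finitely generated edge groups has a semistable fundamental group.
\end{theorem}

\begin{theorem}[Mihalik \cite{M22}]\label{M22}
Take a reduced graph of finitely presented groups whose edge groups are infinite and finitely generated. If every vertex group that has no edge group of finite index is 1-ended and semistable, then the fundamental group is 1-ended and semistable.
\end{theorem}

Neither theorem applies if one vertex group has infinitely many ends and no edge group of finite index, while another is not known to be semistable. Nor does either apply to a vertex group that is not finitely presented, which can occur even when the whole group is finitely presented.

\begin{example}\label{Ex}
The lamplighter group $L$ has an injective endomorphism $\sigma$ whose ascending HNN-extension $L\ast_\sigma$ is finitely presented (see \cite{Lamp}). Let $H_0=L\ast\langle z\rangle$, and let $H_1=L\ast zLz^{-1}\ast\langle z^2\rangle$, a subgroup of index 2. Fix $b\in L$ and define $\phi:H_1\to H_0$ by
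$$x\mapsto\sigma(x),\qquad zxz^{-1}\mapsto z\sigma(x)z^{-1},\qquad z^2\mapsto z^2bz^2\qquad (x\in L).$$
The subgroups $z^iLz^{-i}$, $0\le i\le 3$, and $\langle z^2bz^2\rangle$ generate their free product, so $\phi$ is injective. The HNN-extension $H_0\ast_\phi$ is the quotient of $(L\ast_\sigma)\ast\langle z\rangle$ by finitely many relations, so it is finitely presented. Its base group is neither finitely presented nor 1-ended.
\end{example}

Our main theorem covers this example and the situation described before it.

\begin{theorem}[Main Theorem]\label{Main}
Let $G$ be the fundamental group of a reduced graph of groups with finitely generated vertex and edge groups.
\begin{enumerate}
\item Suppose every vertex group is finitely presented, and is semistable or has an edge group of finite index. Then $G$ is semistable.
\item Suppose every edge group is infinite, and every vertex group
\begin{enumerate}
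\item is 1-ended and semistable, or
\item has an edge group of finite index greater than 1, or
\item is finitely presented and has an edge group of index 1.
\end{enumerate}
Then $G$ is 1-ended and semistable.
\end{enumerate}
\end{theorem}

Here {\it reduced} means that an edge whose group equals an adjacent vertex group is a loop. A loop contributes two edge groups to its vertex, and either may be the one of finite index. Part 1 removes from Theorem \ref{M22} all hypotheses on ends and on the size of the edge groups, and it contains Theorem \ref{MT}. Part 2 removes finite presentability from Theorem \ref{M22}, except at the base of an ascending loop. In particular it applies to the near ascending HNN-extensions of \cite{M22}, whose semistability was proved there for finitely presented base groups.

\begin{corollary}\label{Near}
Let $H_1$ be a proper subgroup of finite index in an infinite finitely generated group $H_0$, and let $\phi:H_1\to H_0$ be injective. Then $H_0\ast_\phi$ is 1-ended and semistable.
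\end{corollary}

The excluded case $H_1=H_0$ contains a long-standing open problem \cite{BD}, which we do not solve.

Part 1 follows from a criterion in which the vertex groups are tested only inside $G$. Roughly, a subgroup $A$ is {\it weakly semistable in $G$} if loops in $A$ that lie far out on a ray of $A$ can be pushed to infinity along that ray, by homotopies that may use all of $G$. It is {\it uniformly semistable in $G$} if far out lines in all cosets of $A$ can be pushed to infinity, with one meaning of ``far out'' for all cosets. Precise definitions are in \S\ref{Pre}. Both are variants of the relative semistability of \cite{GGM, BD}. Every finitely generated subgroup that is virtually contained in a semistable subgroup of $G$ is weakly semistable in $G$.

\begin{theorem}\label{Crit}
Let $G$ be the fundamental group of a graph of groups with finitely generated vertex and edge groups, and assume $G$ is finitely presented or 1-ended. Suppose each vertex group is either uniformly semistable in $G$, or finitely presented and weakly semistable in $G$. Then $G$ is semistable.

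If all vertex groups are finitely presented, then $G$ is semistable if and only if every vertex group is weakly semistable in $G$.
\end{theorem}

We use Theorem \ref{MT} only for finite edge groups, a case that goes back to \cite{M87}. So we also obtain a short proof of the general case of that theorem.

Several ingredients have precedents. Lemma \ref{Stack} is Mihalik's method of stacking homotopies \cite{M86, M22}. Lemma \ref{Slide} adapts his method of sliding rays up an ascending HNN-extension \cite{BD}. The added observation is that an index greater than 1 offers a choice of directions, one of which leads away from any given compact set. Lemma \ref{Unfold} is close to results of Touikan \cite{Tou} and of Mihalik and Shepherd \cite{MS}, who improve splittings so that their halfspaces are 1-ended. We prove a form that keeps track of the vertex groups and does not require accessible edge groups. Shepherd \cite{She} used 1-ended halfspaces to prove semistability of cubulated groups. The main new step is Lemma \ref{Glue}.

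Definitions and quoted results are in \S\ref{Pre}. In \S\ref{Lines} we slide and stack lines along a Bass--Serre tree. Theorem \ref{Crit} is proved in \S\ref{PCrit} and the Main Theorem in \S\ref{PMain}.

\section{Preliminaries on Semistability and Ends}\label{Pre}

We use the following standard reformulation of semistability.

\begin{theorem}[Theorem 2.1, \cite{M83}; \S 16.1, \cite{G}]\label{Push}
For a proper ray $r$ in a connected locally finite CW complex $Z$, the following are equivalent.
\begin{enumerate}
\item Every proper ray converging to the same end as $r$ is properly homotopic to $r$.
\item For each compact $C$ there is a compact $C'$ with this property. If a tail of $r$ and a loop $\alpha$ at its initial point lie in $Z-C'$, then $\alpha$ can be slid along $r$, within $Z-C$, into the complement of any given compact set.
\end{enumerate}
\end{theorem}

Two subsets of a set are {\it nested} if one of them, or its complement, is disjoint from the other or from its complement. A {\it cut} in a graph is an infinite set of vertices that has infinite complement and is joined to that complement by only finitely many edges. We need three results of Dunwoody.

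\begin{theorem}\label{Dun}
\begin{enumerate}
\item {\rm(\cite{D82}; see also \cite{Kr})} If a connected graph, not necessarily locally finite, has a cut, then it has a cut that is nested with all its images under automorphisms.
\item {\rm(Theorem 2.1, \cite{D79})} Let $\Sigma$ be a family of pairwise nested, nonempty, proper subsets of a set. Assume that $\Sigma$ is closed under complementation and that only finitely many members lie between any two. Then $\Sigma$ is, canonically, the set of oriented edges of a tree. Complementation reverses edges, and $P\supset P'$ exactly when some geodesic begins with $P$ and ends with $P'$.
\item {\rm(\cite{D85}; see \S 1.2, \cite{Man} for this form)} There is no infinite sequence $A_0,A_1,\ldots$ in which $A_0$ is finitely presented and each $A_{i+1}$ is a vertex group of a nontrivial one-edge splitting of $A_i$ over a finite group.
\end{enumerate}
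\end{theorem}

We also use the fact that if a finitely generated (finitely presented) group splits over finite subgroups, then the vertex groups are finitely generated (finitely presented).

From now on $G$ is finitely generated and $\Gamma$ is a Cayley graph of $G$. The letters $K,D,E$ denote finite sets of vertices, and $Z-K$ is the subcomplex formed by the cells of $Z$ with no vertex in $K$. Paths are edge paths. Rays and lines are proper, but need not be embedded. For a subgraph $Y\subset\Gamma$, let $Y_n$ be $Y$ with a 2-cell attached along each based loop in $Y$ of length at most $n$. Thus $Y_n\subset\Gamma_n$.

For a finitely generated $A\le G$, an {\it $A$-graph} is a connected $A$-invariant subgraph $Y\subset \Gamma$ with finite quotient. Every $A$-invariant subgraph with finite quotient lies in an $A$-graph. A finite set meets $gY$ for only finitely many cosets $gA$. Collapsing the lifts of a maximal tree of $A\backslash Y$ turns $Y$ into a Cayley graph of $A$. Hence the space of ends $\partial Y$ is that of $A$. If $A$ is finitely presented, then $Y_n$ is simply connected for large $n$. If $A$ is finitely presented or 1-ended, then $A$ is semistable exactly when $Y_n$ is semistable for some, and hence all larger, $n$ (see \cite{M86}).

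Fix $Z=Y_n$ and $K$. Let $p:\Omega\to Z-K$ be the disjoint union of the universal covers of the components. By a {\it ray in $\Omega$} we mean a lift $\tilde r$ of a ray in $Z-K$. For $E\supset K$, its {\it $E$-class} $[\tilde r]_E$ is the component of $p^{-1}(Z-E)$ that contains a tail of $\tilde r$.

A line $\ell$ in $Z-K$ is {\it $K$-removable} if the two halves of a lift of $\ell$ have the same $E$-class for every $E$. Equivalently, for every $E$ and all large $N$, the path $\ell|[-N,N]$ is homotopic in $Z-K$, relative to its end points, to a path in $Z-E$.

A subgraph $U\subset Z-K$ is {\it $K$-good} if every line in $U$ is $K$-removable. A {\it sheet} over $U$ is a component of $p^{-1}(U)$. So $U$ is $K$-good exactly when, for every $E$, all rays in any one sheet have the same $E$-class. We say $U$ is {\it $K$-good along} a ray $r\subset U$ if the line $(r^{-1},\alpha,r)$ is $K$-removable for every loop $\alpha$ in $U$ at $r(0)$. By Theorem \ref{Push}, $Z$ is semistable exactly when for every ray $r$ and every $K$ there is a $D\supset K$ such that $Y-D$ is $K$-good along a tail of $r$. Both goodness conditions persist when $D$ or $n$ is increased. Unless another complex is named, they refer to $Z=\Gamma_n$.

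\begin{lemma}\label{Deck}
Let $U$ be connected and $K$-good along $r$, and let $\tilde r$ be a lift of $r$ in a sheet $\tilde U$. Let $\tilde s\subset\tilde U$ be a lift of a ray $s$. Whether $[\tilde s]_E=[\tilde r]_E$ depends only on the component $W$ of $U-E$ that contains a tail of $s$. In particular, if $U$ is 1-ended then it is $K$-good.
\end{lemma}

\begin{proof}
By hypothesis all lifts of $r$ in $\tilde U$ have the same $E$-class. So the deck transformations that preserve $\tilde U$ also preserve $[\tilde r]_E$. They permute the components of $p^{-1}(W)\cap\tilde U$ transitively. Hence either all these components lie in $[\tilde r]_E$, or all are disjoint from it.
\end{proof}

Let $A\le G$ be finitely generated.
\begin{itemize}
\item $A$ is {\it weakly semistable in $G$} if each $A$-graph $Y$ admits an $n$ with the following property. For every ray $r$ in $Y$ and every $K$, there is a $D\supset K$ such that $Y-D$ is $K$-good along a tail of $r$.
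\item $A$ is {\it uniformly semistable in $G$} if each $A$-graph $Y$ admits an $n$ with the following property. For every $K$, there is a $D\supset K$ such that $gY-D$ is $K$-good for all $g\in G$.
\end{itemize}
Both properties are invariant under conjugation, and the second implies the first.

\begin{lemma}\label{Basic}
Let $A,A'\le G$ be finitely generated and let $Y$ be an $A$-graph.
\begin{enumerate}
\item If $A\cap A'$ has finite index in $A$, and $A'$ is weakly (uniformly) semistable in $G$, then so is $A$.
\item If $A$ is semistable, then it is weakly semistable in $G$.
\item If $A$ is 1-ended and semistable, then it is uniformly semistable in $G$.
\item Suppose that for every $K$ there is a $D$ such that $Y-D$ is $K$-good in $Y_n$. Then $Y_n$ is semistable and has at most two ends.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph $Y$ has finite quotient by $A\cap A'$, so it lies in an $A'$-graph.

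(2) Apply Theorem \ref{Push} to $Y_n\subset \Gamma_n$.

(3) Take $n$ with $Y_n$ semistable, and work in $Y_n$. By Theorem \ref{Push} and Lemma \ref{Deck}, for each $K$ there is a $D$ such that $Y-D$ is $K$-good.

We claim that $Y$ itself is $\emptyset$-good. Choose $D$ for $K=\emptyset$. Let $r$ be one half of a bi-infinite geodesic in $Y$, and let $\alpha$ be a loop at $r(0)$. The other half gets arbitrarily far from $r\cup\alpha$, so some translate $aD$ with $a\in A$ misses $r\cup\alpha$. Hence $(r^{-1},\alpha,r)$ is $\emptyset$-removable, and the claim follows from Lemma \ref{Deck}.

Now let $K\subset\Gamma$. The translates $gY$ that miss $K$ are $K$-good in $\Gamma_n$ by the claim. The first paragraph applies to each of the finitely many others.

(4) Theorem \ref{Push} gives semistability. Taking $K=\emptyset$, each of the finitely many components of $Y-D$ contains at most one end. So $A$ has finitely many ends, and hence at most two.
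\end{proof}

\section{Sliding and Stacking Lines}\label{Lines}

In this section $H\le G$ acts without inversions on a tree $T$, with finite quotient. We assume that the stabilizer $H_c$ of each vertex or edge $c$ is finitely generated.

\begin{lemma}\label{Family}
Let $Y$ be an $H$-graph. There are an $H$-map $y\mapsto v(y)$ from the vertices of $Y$ to those of $T$, and $H_c$-graphs $X_c$ with $X_{hc}=hX_c$ for $h\in H$, such that:
\begin{enumerate}
\item $X_e\subset X_v$ whenever $v$ is an end point of $e$;
\item $y\in X_{v(y)}$, and an edge of $Y$ from $y$ to $y'$ lies in $X_c$ for every $c$ on the geodesic from $v(y)$ to $v(y')$;
\item each finite set meets $X_c$ for only finitely many $c$.
\end{enumerate}
For any one vertex $v$, we may require $X_v$ to contain a prescribed $H_v$-graph.
\end{lemma}

\begin{proof}
The map exists because $H$ acts freely on $Y$. The cells that (2) requires to lie in $X_c$ form finitely many $H_c$-orbits. Enlarge them equivariantly to $H_c$-graphs, treating the edges of $T$ first. The edges at a vertex $v$ form finitely many $H_v$-orbits, so we can then arrange (1), together with the last requirement. Statement (3) holds because $H\backslash T$ is finite.
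\end{proof}

\begin{lemma}\label{Stack}
Suppose all $H_c$ are infinite, and $X_v-D$ is $K$-good for every vertex $v$. Then $Y-D'$ is $K$-good for some $D'$.
\end{lemma}

\begin{proof}
Let $D'$ consist of $D$ and the vertices of all finite components of all the graphs $X_c-D$. This set is finite by Lemma \ref{Family}(3). Let $\tilde\ell$ be a lift of a line $\ell$ in $Y-D'$, and fix $E\supset D$. Suppose a vertex $\tilde y$ of $\tilde\ell$ lies over $y\in X_v$. The sheet over $X_v-D$ through $\tilde y$ contains rays, and they all have the same $E$-class. Call it $\omega(\tilde y,v)$.

If $y\in X_e$ and $e$ joins $v$ to $w$, then a ray from $y$ in $X_e-D$ shows that $\omega(\tilde y,v)=\omega(\tilde y,w)$. If an edge of $\tilde\ell$ from $\tilde y$ to $\tilde y'$ lies over $X_v$, then $\omega(\tilde y,v)=\omega(\tilde y',v)$. By Lemma \ref{Family}(2), it follows that $\omega(\tilde y,v(y))$ is constant along $\tilde\ell$.

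For all but finitely many $y$ there is a ray from $y$ in $X_{v(y)}-E$. For such $y$, the class $\omega(\tilde y,v(y))$ is the component of $p^{-1}(\Gamma_n-E)$ containing $\tilde y$. So the two halves of $\tilde\ell$ have the same $E$-class.
\end{proof}

Now take $H=G$. Call an oriented edge $e$ with initial vertex $v$ {\it large} if $G_e$ has finite index in $G_v$.

\begin{lemma}\label{Slide}
\begin{enumerate}
\item If a geodesic ray of large edges starts at $v$, then $G_v$ is weakly semistable in $G$.
\item Let $V$ be a $G$-invariant set of vertices of $T$. Suppose each $v\in V$ is the initial vertex of at least two large edges that end in $V$. Then $G_v$ is uniformly semistable in $G$ for every $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $X_c$ so that $X_v$ contains the $G_v$-graph to be tested. If $e$ is a large edge from $u$ to $w$, then $X_u$ lies within bounded distance of $X_e\subset X_w$. Vertices of $X_w$ at bounded distance in $\Gamma$ are at bounded distance in $X_w$. So there is an $m$, independent of $e$, with the following property. Given a line $\ell$ in $X_u$, we can join each of its vertices to $X_w$ by a path, called a rung, and join the ends of consecutive rungs in $X_w$, so that each resulting quadrilateral has length at most $m$. This produces a line $\ell'$ in $X_w$ and a strip of 2-cells of $\Gamma_m$ between $\ell$ and $\ell'$. The strip lies within distance $m$ of $\ell$. We work in $\Gamma_m$.

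Fix $K$ and a vertex $o\in T$. Choose $R$ so that $X_u$ is at distance more than $m$ from $K$ whenever $d(o,u)\ge R$. Suppose $v_0,v_1,\ldots$ is a geodesic ray of large edges, and $d(o,v_i)\ge R$ for all $i\ge k$. Let $D$ be the $km$-neighborhood of $K$. We claim that $X_{v_0}-D$ is $K$-good.

Given a line $\ell_0$ in $X_{v_0}-D$, define $\ell_{i+1}=\ell_i'\subset X_{v_{i+1}}$. Each $\ell_i$ is at distance more than $m$ from $K$. For $i<k$ this is because $\ell_i$ is within $im$ of $\ell_0$, and for $i\ge k$ it is by the choice of $R$. So all the strips miss $K$. Given $E$, choose $i$ with $X_{v_i}\cap E=\emptyset$. Across the first $i$ strips, $\ell_0|[-N,N]$ is homotopic to a path that climbs $i$ rungs from $\ell_0(-N)$, follows $\ell_i$, and descends $i$ rungs to $\ell_0(N)$. For large $N$ this path misses $E$. The claim follows, and with it (1).

In (2), at most one edge at each vertex leads toward $o$. So from every vertex of $V$ there is a ray of large edges that always moves away from $o$. We may therefore take $k=R$, and a single $D$, for all vertices of $V$.
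\end{proof}

\section{The Proof of Theorem \ref{Crit}}\label{PCrit}

Keep the notation of Lemma \ref{Family}. For an edge $f$ at a vertex $v$, let $\Lambda_f\subset\partial X_v$ be the set of ends represented by rays in $X_f$. A clopen set $Q\subset\partial X_v$ {\it crosses} $f$ if both $Q$ and its complement $Q^c$ meet $\Lambda_f$. We say $v$ is {\it unfolded} if every nonempty proper clopen subset of $\partial X_v$ crosses at least two edges of $T$ at $v$. This depends only on $H_v$ and its subgroups $H_f$. It holds vacuously if $H_v$ has at most one end.

Let $a$ be a set of vertices of $X_v$ that is joined to its complement by finitely many edges. The rays that eventually stay in $a$ define a clopen set $\partial a$, and every clopen set arises in this way. The set $\partial a$ crosses $f$ exactly when $X_f$ has infinitely many vertices both inside and outside $a$.

\begin{lemma}\label{Unfold}
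Let $T$ be the Bass--Serre tree of a decomposition of $G$ with finitely generated vertex and edge groups. Suppose $v$ is not unfolded. Then $G$ has another decomposition with finitely generated edge groups and the same vertex groups, except that $G_v$ is replaced by the vertex groups of a nontrivial one-edge splitting of $G_v$ over a finite group.
\end{lemma}

\begin{proof}
Write $A=G_v$ and $Y=X_v$. In this proof $e$ and $f$ denote edges of $T$ at $v$. We first find an $A$-tree $R$ with one orbit of edges, finite edge stabilizers and no global fixed point, such that:

\medskip

\noindent$(\dagger)$ {\it For each edge of $R$, there is at most one $f$ such that the edge lies on the axis of an element of $G_f$.}

\medskip

If $A$ is 2-ended, take $R$ to be the line given by a one-edge splitting over a finite group. Each of the two nonempty proper clopen sets crosses every $f$ with $G_f$ infinite. So there is at most one such $f$, and $(\dagger)$ holds. In Steps 1 and 2 we assume $A$ has infinitely many ends, so that $\partial Y$ has no isolated points.

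\medskip

\noindent{\it Step 1: a nested clopen set.} Choose a set $\mathcal E$ of edges at $v$, of least cardinality, such that some nonempty proper clopen set crosses no edge outside $\mathcal E$. By hypothesis $|\mathcal E|\le 1$. Form a graph $\Delta$ from $Y$ as follows: for each $f\notin\mathcal E$ with $X_f$ infinite, add a vertex adjacent to all vertices of $X_f$.

A cut of $\Delta$ meets $Y$ in a set $a$ for which $\partial a$ is nonempty, proper, and crosses no edge outside $\mathcal E$. Conversely, any such $a$ extends to a cut, by putting the new vertex for $f$ on the side that contains almost all of $X_f$. Indeed, by Lemma \ref{Family}(3), all but finitely many $X_f$ lie wholly on one side. The stabilizer of $\mathcal E$ in $A$ acts on $\Delta$. So Theorem \ref{Dun}(1) gives a nonempty proper clopen set $Q=\partial a$ that crosses no edge outside $\mathcal E$ and is nested with $gQ$ whenever $g\mathcal E=\mathcal E$.

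Suppose instead that $\mathcal E=\{e\}$ and $ge\ne e$. One of $Q,Q^c$ misses $\Lambda_{ge}$, and one of $gQ,gQ^c$ misses $\Lambda_e$. The intersection of these two sets is a proper clopen set that crosses no edge at all. It is empty by the minimality of $\mathcal E$. Thus $Q$ is nested with all its $A$-translates.

\medskip

\noindent{\it Step 2: the tree $R$.} We use the following statement, and its analogue for the complements of $Q$ and $a$.

\medskip

\noindent$(\ast)$ {\it Let $P$ be a nonempty clopen set and $y$ a vertex of $Y$. Then $y\in ga$ for all but finitely many of the $g\in A$ with $P\subset gQ$.}

\medskip

To prove it, let $F$ be a finite connected subgraph containing the edges that leave $a$. Let $F'$ be a finite connected subgraph containing $y$, such that $P$ contains ends of two different components of $Y-F'$. For all but finitely many $g$, the graph $gF$ lies in one component $W$ of $Y-F'$. The vertices outside $W$ span a connected graph that misses $gF$, so they lie all inside or all outside $ga$. This graph contains $y$ and a ray converging to a point of $P$. If $P\subset gQ$, it therefore lies inside $ga$.

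Let $P$ and $P'$ be nonempty proper clopen sets. Applying $(\ast)$ to $P\subset gQ$ and its analogue to $P'^c\subset gQ^c$ shows that only finitely many $g$ satisfy $P\subset gQ\subset P'$. So $Q$ has finite stabilizer, and by Theorem \ref{Dun}(2) the sets $gQ$ and $gQ^c$ are the oriented edges of an $A$-tree $R$.

Suppose $A$ fixes a point of $R$. This point is a vertex, and it lies on every edge. After replacing $Q$ by $Q^c$ if necessary, distinct translates of $Q$ are disjoint. Then $Q\subset gQ^c$ for almost all $g$, so $g^{-1}y\notin a$ for almost all $g$. This is impossible, since $a$ contains arbitrarily large balls of $Y$.

Suppose the edge $Q$ lies on the axis of $h\in G_f$. Inverting $h$ if necessary, we have $Q\subset h^kQ$ and $Q^c\subset h^{-k}Q^c$ for all $k\geq 1$. Take $y\in X_f$. By $(\ast)$, we have $h^{-k}y\in a$ and $h^ky\notin a$ for large $k$. So $Q$ crosses $f$. Since $Q$ crosses at most one edge, $(\dagger)$ follows.

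\medskip

\noindent{\it Step 3: the new decomposition.} Subdivide $R$ if $A$ inverts an edge. Let $R_f$ be the union of the axes of elements of $G_f$. Since $G_f$ is finitely generated, either $R_f$ is empty and $G_f$ fixes a vertex of $R$, or $R_f$ is a subtree with finite quotient by $G_f$. If all the $R_f$ are empty, refine the given decomposition at $v$ by the splitting $R$, and we are done.

Otherwise let $R_e\ne\emptyset$. By $(\dagger)$, the subtrees $R_f$ with $f\in Ae$ partition the edges of $R$, and every other $R_f$ is empty. Let $R'$ be the bipartite graph whose vertices are the vertices $x$ of $R$ and the elements $f\in Ae$, with $x$ joined to $f$ when $x\in R_f$. Because the $R_f$ are subtrees that partition the edges, $R'$ is a tree. (It is the skeleton of a transverse covering, as in \cite{Gui}.) The group $A$ acts on $R'$ with finite quotient. The stabilizer of the vertex $f$ is $G_f$. The edge stabilizers are vertex groups of the splittings of the $G_f$ over finite groups given by the $R_f$, so they are finitely generated.

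Refine the decomposition at $v$ by $R'$. In doing so, attach each $f\in Ae$ at the vertex $f$ of $R'$, and attach every other $f$ at a vertex of $R$ fixed by $G_f$. The resulting graph of groups has the vertex groups we want, and one extra vertex with group $G_e$. Exactly one end of the old edge $e$ is attached to the extra vertex, because $G$ acts on $T$ without inversions. Collapsing this edge removes the extra vertex and changes no other vertex group.
\end{proof}

The next lemma is the core of the argument. It shows that goodness propagates inward along the tree.

\begin{lemma}\label{Glue}
Let $H\le G$ act on $T$ as in \S\ref{Lines}, with all stabilizers infinite. Suppose each vertex $v$ is of one of two kinds:
\begin{enumerate}
\item $H_v$ is uniformly semistable in $G$;
\item $H_v$ is finitely presented and weakly semistable in $G$, and $v$ is unfolded.
\end{enumerate}
Then each $H$-graph $Y$ admits an $n$ such that, for every $K$, some $Y-D$ is $K$-good in $\Gamma_n$.
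\end{lemma}

\begin{proof}
Choose the $X_c$ by Lemma \ref{Family}. Take $n$ so large that the relevant semistability condition holds for each $X_v$, and $(X_v)_n$ is simply connected for each $v$ of the second kind. Fix $K$. By Lemma \ref{Stack}, it suffices to find one $D$ such that every $X_v-D$ is $K$-good.

Choose $D_0\supset K$ that works for all vertices of the first kind. Fix a root $o\in T$, and a finite subtree $T_0$ containing $o$ and every $v$ for which $X_v$ meets $D_0$. Call an edge at $v$ {\it outward} if it leads away from $o$, and call its other end point a {\it child} of $v$. All but at most one of the edges at $v$ are outward. So for $v$ of the second kind:

\medskip

\noindent$(\ddagger)$ {\it A clopen subset of $\partial X_v$ that crosses no outward edge is empty or is all of $\partial X_v$.}

\medskip

\noindent{\it Step 1: if $v\notin T_0$, then $X_v$ is $K$-good.} Fix $E\supset K$. Call $v\notin T_0$ {\it bad} if some sheet over $X_v$ contains rays with different $E$-classes. A bad vertex is of the second kind, and its graph meets $E$. So there are only finitely many bad vertices. Suppose there is one, and let $v$ be a bad vertex farthest from $o$.

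Since $(X_v)_n$ is simply connected and misses $K$, each sheet over $X_v$ projects isomorphically to $X_v$. Taking $E$-classes of rays in a fixed sheet therefore defines a function $\lambda$ on $\partial X_v$. It is constant on the ends of each component of $X_v-E$, so its fibers are clopen. If $f$ is an outward edge from $v$ to $w$, then $X_f\subset X_w$, the vertex $w$ is not in $T_0$, and $w$ is not bad. So $\lambda$ is constant on $\Lambda_f$. By $(\ddagger)$, $\lambda$ is constant. This contradicts the choice of $v$.

\medskip

\noindent{\it Step 2: if $v\in T_0$, then $X_v-D_v$ is $K$-good for some $D_v$.} We argue by induction, beginning with the vertices of $T_0$ farthest from $o$. We may assume $v$ is of the second kind. Only finitely many children of $v$ lie in $T_0$. So by Step 1 and induction, there is a $D\supset K$ such that $X_f-D$ is $K$-good for every outward edge $f$ at $v$.

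It is enough to show that each $\xi\in\partial X_v$ is an end of a $K$-good component of $X_v-E_0$, for some $E_0$ depending on $\xi$. Indeed, by compactness finitely many such components contain all the ends, and we can take $D_v$ to be the union of the corresponding sets $E_0$.

Let $r$ be a ray converging to $\xi$. By weak semistability, after enlarging $D$ and passing to a tail of $r$, the component $U$ of $X_v-D$ containing $r$ is $K$-good along $r$. Fix a sheet $\tilde U$ over $U$ and a lift $\tilde r\subset\tilde U$. For $E\supset D$, let $Q_E\subset\partial X_v$ be the set of ends of rays $s\subset U$ that have a lift $\tilde s\subset\tilde U$ with $[\tilde s]_E=[\tilde r]_E$. By Lemma \ref{Deck}, the set $Q_E$ is clopen, and every lift in $\tilde U$ of every ray of $U$ converging to a point of $Q_E$ has class $[\tilde r]_E$. Also $\xi\in Q_E$, and $Q_E$ decreases as $E$ increases. We show that $Q_E$ is eventually constant.

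Let $f$ be outward and let $P$ be an infinite component of $X_f-D$. Call the set of ends of $X_v$ represented by rays in $P$ a {\it piece}. Each piece is contained in $Q_E$ or disjoint from it. This is clear if $P$ misses $U$. Otherwise $P\subset U$, and all rays in a sheet over $P$ have the same $E$-class, since $P$ is $K$-good.

The set $\Lambda_f$ is the union of the pieces coming from $f$. If $X_f$ misses $D$, then $\Lambda_f$ is a single piece. The finitely many $X_f$ that meet $D$ contribute finitely many pieces, which we call {\it special}. Choose $E_0\supset D$ so that $Q_{E_0}$ contains as few special pieces as possible.

For $E\supset E_0$, consider the clopen set $Q=Q_{E_0}-Q_E$. It misses every special piece, and it contains or misses each other piece. So it crosses no outward edge. As $\xi\notin Q$, statement $(\ddagger)$ shows that $Q$ is empty. Thus $Q_E=Q_{E_0}$ for all $E\supset E_0$.

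Let $W$ be the component of $X_v-E_0$ that contains a tail of $r$. All its ends lie in $Q_{E_0}$, and hence in every $Q_E$ with $E\supset E_0$. A line in $W$ lifts to $\tilde U$, and both halves of the lift have class $[\tilde r]_E$ for every such $E$. So $W$ is $K$-good, which completes Step 2.

\medskip

The union of the finitely many sets $D_v$, $v\in T_0$, now works for every vertex.
\end{proof}

When $G$ has more than one end, we need to move homotopies into its factors.

\begin{lemma}\label{Retract}
Let $G$ be finitely presented, and let $H$ be an infinite vertex group of a decomposition of $G$ with finite edge groups. If $H$ satisfies the conclusion of Lemma \ref{Glue}, then $H$ is semistable.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Family} to $\Gamma$ and the action of $G$ on the Bass--Serre tree of this decomposition. Let $w$ be the vertex with stabilizer $H$. Put $Y=X_w$, and let $n$ be as in Lemma \ref{Glue}. For an edge $f$ at $w$, let $B_f$ be the set of vertices $y\in\Gamma$ such that the geodesic from $w$ to $v(y)$ begins with $f$. Put $S_f=B_f\cap Y$.

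By Lemma \ref{Family}(2), each edge of $\Gamma$ outside $Y$ has both end points in a single $B_f$. So a path from $B_f$ to $Y$ first meets $Y$ in $S_f$. Two points of $S_f$ in the same $H$-orbit differ by an element of the finite group $G_f$, so $S_f$ is finite. There are finitely many $H$-orbits of edges $f$, so all the $S_f$ have diameter at most some $c\geq 1$ in $Y$.

Define a retraction $\rho:\Gamma\to Y$ as follows. Send the vertices of $B_f$ outside $Y$ to a chosen point of $S_f$. Send each edge outside $Y$ to a path of length at most $c$. For $m\ge cn$, this extends to $\rho:\Gamma_n\to Y_m$, with each 2-cell sent into the cell bounded by the image of its boundary. Since $H$ is finitely presented, we can take $m$ so large that $Y_m$ is simply connected.

For $K\subset Y$, let $K^+$ be the $2c$-neighborhood of $K$ in $Y$. If a component of $\Gamma_n-K^+$ meets both $Y$ and $B_f$, then it meets $S_f$. In that case all of $S_f$ is at distance more than $c$ from $K$ in $Y$. Hence $\rho$ maps each component of $\Gamma_n-K^+$ that meets $Y$ into $Y_m-K$.

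Choose $D$ so that $Y-D$ is $K^+$-good in $\Gamma_n$. Let $\ell$ be a line in $Y-D$, and let $K\subset E\subset Y$. For large $N$, the path $\ell|[-N,N]$ is homotopic in $\Gamma_n-K^+$ to a path in $\Gamma-E^+$. Applying $\rho$ shows that it is homotopic in $Y_m-K$ to a path in $Y-E$. So $Y-D$ is $K$-good in $Y_m$, and Lemma \ref{Basic}(4) applies.
\end{proof}

\begin{proof} (of Theorem \ref{Crit})
Suppose some vertex is not unfolded and its group is not uniformly semistable in $G$. That group is then finitely presented and weakly semistable in $G$. Apply Lemma \ref{Unfold}. The new vertex groups are finitely presented, and they are weakly semistable in $G$ by Lemma \ref{Basic}(1). Repeat this as long as possible. Each step replaces one vertex group by at most two, so an infinite process would yield, by K\"onig's lemma, a sequence forbidden by Theorem \ref{Dun}(3). Hence we reach a decomposition in which every vertex is of one of the two kinds in Lemma \ref{Glue}.

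Delete the edges with finite groups, and let $H$ be the fundamental group of one of the remaining components. If $H$ is infinite, so are all vertex and edge groups of that component. An edge with finite stabilizer is never crossed, so unfolded vertices remain unfolded in the Bass--Serre tree of $H$. Thus Lemma \ref{Glue} applies to every infinite $H$.

The groups $H$ are the vertex groups of a decomposition of $G$ with finite edge groups. If $G$ is 1-ended, this decomposition is trivial, so $G$ is one of the groups $H$. Lemma \ref{Basic}(4), with $Y=\Gamma$, then shows that $G$ is semistable. If $G$ is finitely presented, then each $H$ is finitely presented, and is finite or semistable by Lemma \ref{Retract}. Then $G$ is semistable by the case of Theorem \ref{MT} with finite edge groups.

For the last assertion, note that $G$ is finitely presented when its vertex groups are. If $G$ is semistable, then all its finitely generated subgroups are weakly semistable in $G$, by Lemma \ref{Basic}(1) and (2).
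\end{proof}

\section{The Proof of the Main Theorem}\label{PMain}

\begin{proof} (of Theorem \ref{Main})
Let $T$ be the Bass--Serre tree.

{\it Part 1.} Let $V$ be the set of vertices whose stabilizers are not weakly semistable in $G$. By Theorem \ref{Crit}, it suffices to show that $V$ is empty. By Lemma \ref{Basic}(2) and the hypothesis, a large edge starts at each vertex of $V$. By Lemma \ref{Basic}(1), every large edge that starts in $V$ also ends in $V$. For each orbit of vertices in $V$, select one orbit of large edges starting there.

Suppose a selected edge $e$ ends at $w$. We claim that some selected edge other than the reverse $\bar e$ starts at $w$. If not, then $\bar e$ is selected and is fixed by $G_w$. Since the graph of groups is reduced, $e$ projects to a loop. Then $e$ and $\bar e$ are selected edges starting in the same orbit of vertices, so they lie in the same orbit. This is impossible, because $G$ acts without inversions.

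Hence a geodesic ray of large edges starts at every vertex of $V$. By Lemma \ref{Slide}(1), $V$ is empty.

\medskip

{\it Part 2.} A vertex group of type (a) is uniformly semistable in $G$ by Lemma \ref{Basic}(3). At a vertex of type (c), the edge of index 1 is a loop. It defines a subgroup of $G$ that is an ascending HNN-extension of the vertex group. Any ascending HNN-extension of an infinite finitely presented group is 1-ended and semistable (Theorem 3.1, \cite{M85}). So this vertex group is also uniformly semistable in $G$, by Lemma \ref{Basic}(1) and (3).

Let $V$ be the set of vertices whose stabilizers are not uniformly semistable in $G$. Each vertex of $V$ has type (b), so at least two large edges start there. They end in $V$ by Lemma \ref{Basic}(1). Lemma \ref{Slide}(2) now shows that $V$ is empty. Apply Lemma \ref{Stack} with $H=G$ and $Y=\Gamma$, and then Lemma \ref{Basic}(4). It follows that some $\Gamma_n$ is semistable and that the infinite group $G$ has at most two ends.

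Suppose $G$ is 2-ended. Then every infinite subgroup has finite index, so $T$ is finite and no vertex has type (a). But vertices of types (b) and (c) have valence at least two in $T$, which is impossible in a finite tree. So $G$ is 1-ended.
\end{proof}

Corollary \ref{Near} is Part 2 for a graph with one vertex and one edge.

\begin{remark}
At a vertex of type (c), finite presentability was used only to know that the ascending HNN-extension is 1-ended and semistable. So Part 2 remains true if that extension is, for example, finitely presented and of bounded depth \cite{BD}. Finite presentability can be dropped from Part 2 altogether if and only if every ascending HNN-extension of an infinite finitely generated group is semistable. (Such extensions are 1-ended by \cite{M22}.)
\end{remark}

\end{document}
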